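\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}

\title{A short proof of the Tracy--Widom limit for Kendall's tau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bao's theorem that the largest eigenvalue of the
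Kendall rank correlation matrix obeys the Tracy--Widom law, under the same
assumptions and with polynomial error terms of the same form. We show that
the leading eigenvalues stay close to those of a shifted and rescaled sample
covariance matrix built from the same data. The proof consists of two moment
computations and the min-max principle. It needs neither a local law for the
Kendall matrix nor a Green function comparison for it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bs{w}=(w_1,\ldots,w_p)'$ be a random vector whose components are
independent and have continuous distribution functions $F_1,\ldots,F_p$.
Nothing else is assumed about these distributions. We observe $n$ independent
copies of $\bs{w}$ and arrange them as the columns of $W=(w_{ai})_{p,n}$. The
dimension grows in proportion to the sample size:
\begin{align}
p=p(n),\qquad c_n:=\frac pn\to c\in(0,\infty)\quad\text{as } n\to\infty.
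\label{dim}
\end{align}

\subsection{Kendall rank correlation matrix}
Put $M:=n(n-1)/2$ and $v_{a,(ij)}:=\sign(w_{ai}-w_{aj})$. The Kendall rank
correlation matrix is the $p\times p$ matrix $K$ with entries
\begin{align*}
K_{ab}:=\frac1M\sum_{i<j}v_{a,(ij)}v_{b,(ij)}.
\end{align*}
From the same data we also form a sample covariance matrix $S$, by setting
\begin{align}
x_{ai}:=2F_a(w_{ai})-1,\qquad X:=(x_{ai})_{p,n},\qquad
Y:=\sqrt{3/n}\,X,\qquad S:=YY'. \label{defS}
\end{align}
The $x_{ai}$ are i.i.d.\ and uniform on $[-1,1]$, so the entries of $Y$ have
mean $0$ and variance $1/n$. Since $F_a$ is nondecreasing and ties have
probability zero, $v_{a,(ij)}=\sign(x_{ai}-x_{aj})$ almost surely. We
therefore regard $K$ as a function of $X$.

\subsection{Motivation}
Johnstone \cite{Johnstone} found that the largest eigenvalue of a real
Wishart matrix has Tracy--Widom fluctuations. Pillai and Yin \cite{PY} proved
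the same for sample covariance matrices with independent entries and
sub-exponential tails, and Pearson correlation matrices were treated in
\cite{BPZ,PY1}. A test of independence based on these results needs moment
assumptions, whereas one based on $K$ does not. For $K$, the limiting
spectral distribution was obtained by Bandeira, Lodhia and Rigollet
\cite{BLR}, the Tracy--Widom law by Bao \cite{Bao}, and a central limit
theorem for linear spectral statistics by Li, Wang and Li \cite{LWL}.

The work closest to ours is \cite{Bao}, which contains the only earlier proof
of the Tracy--Widom law for $K$ that we know of. There $K$ is viewed as the
Gram matrix of $p$ independent vectors in $\R^M$ with strongly dependent
coordinates. The proof derives large deviation bounds for these vectors by
nested martingale arguments, and then strong local laws for $K$ and for two
interpolating families. It concludes with two Green function comparisons, one
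by row replacement and one by Gaussian interpolation. More recently,
Tracy--Widom limits were proved for general independent vectors whose
quadratic forms concentrate \cite{CL,MFM,MYZ}. This covers the Pearson and
Spearman matrices \cite[Example 1.4]{MFM}. In those theorems the dimension of
the vectors is comparable to their number, so they do not apply as stated to
$K$, for which $M$ is of order $p^2$.

Our aim is to show that the theorem of \cite{Bao} can be proved without any
local spectral theory for dependent entries. The only resolvent in this paper
is that of $S$, together with its linearization.

\subsection{Global behavior of the spectrum}
The Marchenko--Pastur law \cite{MP} with parameter $c_n$ has edges
$d_\pm:=(1\pm\sqrt{c_n})^2$ and Stieltjes transform
\begin{align}
m(z)=\frac{1-c_n-z+\sqrt{(z-d_-)(z-d_+)}}{2c_nz},\qquad \Im z>0,
\label{defm}
\end{align}
where the square root behaves like $z$ at infinity. It approximates the
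empirical spectral distribution of $S$. By \cite{BLR}, its image under
$x\mapsto\frac23x+\frac13$ does the same for $K$. We shall not use this fact,
but it explains the centering constant
\begin{align*}
\lambda_+:=\frac23d_++\frac13 .
\end{align*}

\subsection{Main results}
Write $\lambda_1(A)\geq\lambda_2(A)\geq\cdots$ for the eigenvalues of a real
symmetric matrix $A$. Let $Q:=\frac1n\mc{X}\mc{X}'$, where the $p\times n$
matrix $\mc{X}$ has i.i.d.\ $N(0,1)$ entries. The following theorem and
corollary are the main results of \cite{Bao}.

\begin{thm}[Edge universality]\label{thm.main}
Under \eqref{dim}, there are constants $\varepsilon,\delta>0$ such that, for
all large $n$ and all $s\in\R$,
\begin{align*}
\P\Big(\tfrac32n^{\frac23}(\lambda_1(K)-\lambda_+)\leq s-n^{-\varepsilon}\Big)
-n^{-\delta}
&\leq\P\Big(n^{\frac23}(\lambda_1(Q)-d_+)\leq s\Big)\\
&\leq\P\Big(\tfrac32n^{\frac23}(\lambda_1(K)-\lambda_+)\leq
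s+n^{-\varepsilon}\Big)+n^{-\delta}.
\end{align*}
\end{thm}

\begin{cor}[Tracy--Widom law]\label{cor.TW}
Under \eqref{dim}, the variable
$\frac32n^{2/3}c_n^{1/6}d_+^{-2/3}(\lambda_1(K)-\lambda_+)$ converges in
distribution to the Tracy--Widom law $\mathrm{TW}_1$.
\end{cor}

We deduce both from a comparison of $K$ and $S$ on the same probability
space.

\begin{thm}[Coupling of the leading eigenvalues]\label{thm.couple}
Assume \eqref{dim}. Fix an integer $k\geq1$ and constants
$\varepsilon,\delta>0$ with $\varepsilon+\delta<\frac1{12}$. Then, for all
large $n$,
\begin{align*}
\P\Big(\max_{j\leq k}\big|\lambda_j(K)-\tfrac23\lambda_j(S)-\tfrac13\big|
>n^{-\frac23-\varepsilon}\Big)\leq n^{-\delta}.
\end{align*}
\end{thm}

\begin{rem}
Theorem \ref{thm.couple} also transfers the joint limit law of the $k$
largest eigenvalues of $S$ \cite[Corollary 1.2]{PY} to $K$. We do not recover
the local law for $K$, which is an intermediate result of \cite{Bao}.
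\end{rem}

\subsection{Proof strategy}
As in \cite{BLR,Bao}, we start from the Hoeffding decomposition
\cite{Hoeffding}. Up to a correction for the sample mean, it reads
$K=\frac13I+\frac23S+\Delta$. The diagonal entries of $\Delta$ already
fluctuate on the scale $n^{-1/2}$, so Weyl's inequality cannot reach the
scale $n^{-2/3}$. We measure $\Delta$ instead relative to $L-S$, where $L$
lies about $n^{-2/3}$ above $\lambda_1(S)$. If
\begin{align}
-\theta(L-S)\leq\Delta\leq\theta(L-S) \label{relative}
\end{align}
with $\theta$ small, then $\Delta$ moves the largest eigenvalue by at most
$\theta(L-\lambda_1(S))$. Hence it is enough to prove \eqref{relative} with
$\theta$ any negative power of $n$.

To do so, we split the spectrum of $S$ dyadically according to the distance
from $L$. The block of $(L-S)^{-1/2}\Delta(L-S)^{-1/2}$ that belongs to
distances $\eta_1,\eta_2$ obeys two bounds, of sizes
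\begin{align*}
n^{-\frac14}(\eta_1\eta_2)^{-\frac12}\qquad\text{and}\qquad
(\eta_1\eta_2)^{\frac14}.
\end{align*}
The smaller one never exceeds $n^{-1/12}$. The first bound comes from a
fourth moment estimate of $\|\Delta\|$. The second comes from an estimate of
$\E\Tr(\Delta P_{\eta_1}\Delta P_{\eta_2})$, where
$P_\eta=\Im(S-d_+-\ii\eta)^{-1}$. This is the only place where the dependence
between $\Delta$ and $S$ matters. We handle it by observing that the summands
of $\Delta$ are orthogonal to polynomials of low degree, while each
derivative of $P_\eta$ in an entry of $X$ gains a factor $n^{-1/2}$.

The tools are borrowed. Bounds such as \eqref{relative} are the basis of
relative perturbation theory; see \cite{BD}, and \cite{JW} for covariance
operators. Traces containing two imaginary parts of resolvents were used in
\cite{CES} to bound a deterministic matrix in the eigenbasis of a Wigner
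matrix. Trading vanishing moments for derivatives is the mechanism of
cumulant expansions \cite{KKP} and of the Lindeberg method \cite{Chatterjee}.
We implement it through the Bramble--Hilbert lemma \cite{BH}.

Three results on matrices with independent entries are quoted in the proof of
Theorem \ref{thm.main}: the local Marchenko--Pastur law and eigenvalue
rigidity (Theorem \ref{thm.local}), and edge universality (Theorem
\ref{thm.PY}). The last two are also inputs to \cite{Bao}.

\subsection{Notation and organization}
Let $\llbracket a,b\rrbracket:=[a,b]\cap\mathbb{Z}$. The letter $C$ denotes
positive constants that do not depend on $n$. We write $A'$, $\|A\|$ and
$\|A\|_{\mathrm{HS}}$ for the transpose, the operator norm and the
Hilbert--Schmidt norm of $A$. Inequalities between symmetric matrices are
meant as quadratic forms.

For nonnegative $\mathsf{X}$ and $\mathsf{Y}$, random or not,
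$\mathsf{X}\prec\mathsf{Y}$ means that
$\P(\mathsf{X}>n^{\epsilon}\mathsf{Y})\leq n^{-D}$ for all $\epsilon,D>0$ and
$n\geq n_0(\epsilon,D)$. A quantity whose modulus is $\prec\mathsf{Y}$ is
denoted by $O_\prec(\mathsf{Y})$. All such bounds are uniform in matrix
indices and spectral parameters. If $\mathsf{X}\prec\mathsf{Y}$, where
$\mathsf{Y}\geq n^{-C}$ is deterministic and $\mathsf{X}\leq n^C$ always, then
$\E\mathsf{X}^2\prec\mathsf{Y}^2$.

Section \ref{s.hoeffding} defines $\Delta$ and proves its elementary
properties. Section \ref{s.local} bounds the derivatives of $P_\eta$. The
trace estimate is proved in Section \ref{s.decoupling}, and Theorem
\ref{thm.couple} in Section \ref{s.first}. Section \ref{s.edge} deduces
Theorem \ref{thm.main} and Corollary \ref{cor.TW}.

\section{Hoeffding decomposition and moment estimates}\label{s.hoeffding}

\subsection{Hoeffding decomposition}
The linear part of $v_{a,(ij)}$ is $u_{a,(ij)}:=x_{ai}-x_{aj}$. Indeed, by
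uniformity,
\begin{align}
\E(v_{a,(ij)}|x_{ai})=x_{ai}=\E(u_{a,(ij)}|x_{ai}),\qquad
\E(v_{a,(ij)}|x_{aj})=-x_{aj}=\E(u_{a,(ij)}|x_{aj}). \label{proj}
\end{align}
For $\alpha=(a,b,i,j)$ with $a,b\in\llbracket1,p\rrbracket$ and
$1\leq i<j\leq n$, define
\begin{align*}
h_\alpha:=v_{a,(ij)}v_{b,(ij)}-u_{a,(ij)}u_{b,(ij)}-\tfrac13\delta_{ab},
\qquad \Delta_{ab}:=\frac1M\sum_{i<j}h_{(a,b,i,j)}.
\end{align*}
Let $\bs{\xi}:=n^{-1/2}Y\bs{1}$, where $\bs{1}=(1,\ldots,1)'\in\R^n$. Since
$\sum_{i<j}u_{a,(ij)}u_{b,(ij)}=n\sum_ix_{ai}x_{bi}-\sum_ix_{ai}\sum_jx_{bj}$,
we have the exact identity
\begin{align}
K=\frac13I+\frac{2n}{3(n-1)}\big(S-\bs{\xi}\bs{\xi}'\big)+\Delta.
\label{decomp}
\end{align}

The function $h_\alpha$ depends only on the entries of $X$ in the rectangle
$R_\alpha:=\{a,b\}\times\{i,j\}$. For $r\in\{2,4\}$ let
$\mc{A}_r:=\{\alpha:|R_\alpha|=r\}$. Accordingly we write
$\Delta=\Delta_2+\Delta_4$, where $\Delta_2$ is the diagonal part and
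$\Delta_4$ the off-diagonal part. Clearly $|h_\alpha|\leq5$, and $h_\alpha$
is even under $X\mapsto-X$. We need only one further property.

\begin{lem}\label{lem.cancel}
Let $\alpha\in\mc{A}_r$. Let $f$ be a bounded function of $X$ that depends on
at most $r-2$ of the entries in $R_\alpha$, and arbitrarily on the entries
outside $R_\alpha$. Then $\E(h_\alpha f)=0$.
\end{lem}

\begin{proof}
By independence, it suffices to show that $h_\alpha$ has conditional mean
zero given any $r-2$ entries in $R_\alpha$. If $r=2$, then
$\E h_\alpha=1-\frac23-\frac13=0$. Let $r=4$. If the two given entries lie in
the same row, then the factors $u$ and $v$ of the other row have mean zero.
If they lie in different rows, then the two products in $h_\alpha$ have the
same conditional mean, by \eqref{proj} and the independence of the rows.
\end{proof}

\subsection{Moment estimates for $\Delta$}
The first proposition is a crude bound on the norm.

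\begin{pro}\label{pro.norm}
We have $\E\|\Delta\|\leq Cn^{-1/4}$.
\end{pro}

\begin{proof}
It suffices to show that $\E\Tr\Delta_r^4\leq C/n$ for $r=2,4$. We expand
\begin{align*}
\E\Tr\Delta_r^4=\frac1{M^4}\sum
\E(h_{\alpha_1}h_{\alpha_2}h_{\alpha_3}h_{\alpha_4}),\qquad
\alpha_t=(a_t,a_{t+1},i_t,j_t)\in\mc{A}_r,
\end{align*}
with $t$ taken modulo $4$, and put $e_t:=\{i_t,j_t\}$. By Lemma
\ref{lem.cancel}, in a nonzero term at least $r-1$ positions of each
$R_{\alpha_t}$ are covered by the other three rectangles. We claim that such
a term involves at most seven distinct rows and columns in total. There are
then $O(n^7)$ nonzero terms, and the bound follows.

If $r=2$, there is one row. Each $e_t$ meets another of the four pairs, so
there are at most six columns.

If $r=4$, both columns of each $e_t$ occur in other pairs, so there are at
most four columns. This proves the claim unless $a_1,\ldots,a_4$ are
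distinct. In that case $R_{\alpha_t}$ shares row $a_t$ only with
$R_{\alpha_{t-1}}$, and row $a_{t+1}$ only with $R_{\alpha_{t+1}}$. Hence
$|e_t\cap e_{t-1}|+|e_t\cap e_{t+1}|\geq3$, so each $e_t$ equals one of its
neighbors and meets the other. Thus there are at most two distinct pairs, and
they intersect. This leaves at most three columns.
\end{proof}

The second proposition concerns products of two summands. For
$\alpha,\beta\in\mc{A}_r$, define $\ell(\alpha,\beta)$ by the following table.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc|cc}
 &\multicolumn{4}{c|}{r=4}&\multicolumn{2}{c}{r=2}\\ \hline
|R_\alpha\cap R_\beta| &0&1&2&4&0&1\text{ or }2\\
\ell(\alpha,\beta) &8&4&2&0&4&0\\
\text{number of pairs }(\alpha,\beta)
 &O(n^8)&O(n^6)&O(n^5)&O(n^4)&O(n^6)&O(n^4)
\end{array}
\end{equation}
All cases are listed, because $R_\alpha\cap R_\beta$ is itself a rectangle.
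The last line is obtained by counting rows and columns. For $r=4$, an overlap
of size $1$, $2$ or $4$ forces two, three or four of them to be shared. For
$r=2$, two overlapping rectangles occupy one row and at most three columns.

\begin{pro}\label{pro.pairs}
Let $r\in\{2,4\}$ and $\alpha,\beta\in\mc{A}_r$. Then
$\E(h_\alpha h_\beta\,q)=0$ for every polynomial $q$ in the entries in
$R_\alpha\cup R_\beta$ of degree less than $\ell(\alpha,\beta)$. Moreover,
\begin{align}
\frac1{M^2}\sum_{\alpha,\beta\in\mc{A}_r}n^{-\ell(\alpha,\beta)/2}\leq C.
\label{count}
\end{align}
\end{pro}

\begin{proof}
Let $q$ be a monomial with $\E(h_\alpha h_\beta\,q)\neq0$, and let
$\kappa:=|R_\alpha\cap R_\beta|$. By Lemma \ref{lem.cancel} with
$f=h_\beta q$, the monomial contains at least $r-1-\kappa$ entries from
$R_\alpha\setminus R_\beta$. The same holds for $R_\beta\setminus R_\alpha$.
Hence $\deg q\geq2(r-1-\kappa)$, which settles all cases with $\kappa\geq1$.

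If $\kappa=0$, write $q=q_\alpha q_\beta$ according to the two rectangles.
The expectation factorizes as $\E(h_\alpha q_\alpha)\E(h_\beta q_\beta)$. Both
$q_\alpha$ and $q_\beta$ have degree at least $r-1$, and both degrees are even
because $h_\alpha$ and $h_\beta$ are even. Hence $\deg q\geq2r$.

Finally, each column of \eqref{table} accounts for $O(n^{4+\ell/2})$ pairs,
which gives \eqref{count}.
\end{proof}

\section{Local law for $S$}\label{s.local}

Throughout this section $z=d_++\ii\eta$ with $n^{-2/3}\leq\eta\leq1$. Let
$G:=(S-z)^{-1}$, and set
\begin{align*}
P_\eta:=\Im G=\frac{\eta}{(S-d_+)^2+\eta^2},\qquad
\mc{G}:=\begin{pmatrix}-zI_p&Y\\ Y'&-I_n\end{pmatrix}^{-1}
=\begin{pmatrix}G&GY\\ Y'G&Y'GY-I_n\end{pmatrix}.
\end{align*}
Since $S$ is real and symmetric, $(P_\eta)_{ab}=\Im\mc{G}_{ab}$ for
$a,b\in\llbracket1,p\rrbracket$. We quote the following results, which hold
whenever $\sqrt nY$ has independent entries with mean $0$, variance $1$ and
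uniformly bounded moments of each order.

\begin{thm}[Local Marchenko--Pastur law and rigidity]\label{thm.local}
Assume \eqref{dim}.

\textup{(i)} Let $\Pi(z):=m(z)I_p\oplus(c_nzm(z)+c_n-1)I_n$. Uniformly in
$\eta\in[n^{-2/3},1]$,
\begin{align}
\max_{\mu,\nu}\big|\mc{G}_{\mu\nu}-\Pi_{\mu\nu}(z)\big|\prec
\sqrt{\frac{\Im m(z)}{n\eta}}+\frac1{n\eta}. \label{locallaw}
\end{align}

\textup{(ii)} For each fixed $j$, we have $|\lambda_j(S)-d_+|\prec n^{-2/3}$.
\end{thm}

Part (i) is \cite[Theorem 2.4]{BEKYY} for the diagonal blocks and
\cite[Theorem 3.6]{KY}, with identity population covariance, for the whole
matrix; see also \cite[Section 2.1]{SX}. The conventions there differ from
ours by a transposition and a rescaling of the blocks. Part (ii) is contained
in \cite[Theorem 2.10]{BEKYY}.

\begin{cor}\label{cor.deriv}
Fix $\ell\geq0$, and let $\partial^\ell$ be any partial derivative of order
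$\ell$ in the entries of $X$. Then
\begin{align*}
|\partial^\ell(P_\eta)_{ab}|\prec n^{-\ell/2}\sqrt\eta ,
\end{align*}
and the left side is always at most $n^C$.
\end{cor}

\begin{proof}
By \eqref{defm}, $m(z)=m(d_+)+O(\sqrt\eta)$, where $m(d_+)$ is real and
bounded. As $\eta\geq n^{-2/3}$, the right side of \eqref{locallaw} is
$O(\sqrt\eta)$. So every entry of $\mc{G}$ is a bounded real number plus
$O_\prec(\sqrt\eta)$. The same is then true of any product of a fixed number
of entries, and the imaginary part of such a product is $O_\prec(\sqrt\eta)$.
Now
\begin{align*}
\frac{\partial\mc{G}_{\mu\nu}}{\partial x_{ai}}
=-\sqrt{3/n}\,\big(\mc{G}_{\mu a}\mc{G}_{p+i,\nu}
+\mc{G}_{\mu,p+i}\mc{G}_{a\nu}\big).
\end{align*}
Hence $\partial^\ell\mc{G}_{ab}$ equals $(-\sqrt{3/n})^\ell$ times a sum of
$2^\ell\ell!$ products of $\ell+1$ entries. Taking imaginary parts proves the
first claim. The second follows from $\|G\|\leq\eta^{-1}$ and
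$\|Y\|^2\leq3p$.
\end{proof}

\section{Decoupling}\label{s.decoupling}

This section deals with the dependence between $\Delta$ and $S$.

\begin{pro}\label{pro.trace}
Uniformly in $\eta_1,\eta_2\in[n^{-2/3},1]$,
\begin{align*}
\E\Tr\big(\Delta P_{\eta_1}\Delta P_{\eta_2}\big)\prec\sqrt{\eta_1\eta_2}.
\end{align*}
\end{pro}

The proof uses the following form of the Bramble--Hilbert lemma.

\begin{lem}\label{lem.BH}
Let $J$ be a set of at most eight positions of $X$, and let
$0\leq\ell\leq8$. Let $g$ be a bounded function of the entries in $J$ such
that $\E(gq)=0$ for all polynomials $q$ in these entries of degree less than
$\ell$. Then every smooth function $f$ of $X$ satisfies
\begin{align*}
|\E(gf)|^2\leq C\,\E g^2\sum_{\partial^\ell}\E|\partial^\ell f|^2,
\end{align*}
where the sum runs over the partial derivatives of order $\ell$ in the
entries in $J$.
\end{lem}

\begin{proof}
Fix the entries outside $J$, and let $\E_J$ denote the expectation over those
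in $J$. Choose a polynomial $q$ of degree less than $\ell$ such that all
derivatives of $f-q$ in these entries, of orders $0,\ldots,\ell-1$, have
$\E_J$-mean zero. These conditions determine the coefficients of $q$
successively, from the highest degree down. For $\ell=0$ take $q=0$.

The uniform law on a cube of side $2$ satisfies the Poincar\'e inequality
$\E_J|\varphi-\E_J\varphi|^2\leq4\pi^{-2}\E_J|\nabla\varphi|^2$. Apply it to
$f-q$, then to the first derivatives of $f-q$, and so on. After $\ell$ steps
$q$ has disappeared, and we obtain
\begin{align*}
\E_J|f-q|^2\leq C\sum_{\partial^\ell}\E_J|\partial^\ell f|^2.
\end{align*}
Since $\E_J(gf)=\E_J(g(f-q))$, the claim follows from the Cauchy--Schwarz
inequality after averaging over the remaining entries.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro.trace}]
The trace equals $\|P_{\eta_1}^{1/2}\Delta P_{\eta_2}^{1/2}\|_{\mathrm{HS}}^2$.
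By the triangle inequality, we may treat $\Delta_2$ and $\Delta_4$ separately.
Writing $\alpha=(a,b,i,j)$ and
$\beta=(\tilde a,\tilde b,\tilde\imath,\tilde\jmath)$, we have
\begin{align*}
\E\Tr\big(\Delta_rP_{\eta_1}\Delta_rP_{\eta_2}\big)
=\frac1{M^2}\sum_{\alpha,\beta\in\mc{A}_r}\E(h_\alpha h_\beta f_{\alpha\beta}),
\qquad f_{\alpha\beta}:=(P_{\eta_1})_{b\tilde a}(P_{\eta_2})_{\tilde ba}.
\end{align*}
By Corollary \ref{cor.deriv} and the product rule,
$\E|\partial^\ell f_{\alpha\beta}|^2\prec n^{-\ell}\eta_1\eta_2$. By
Proposition \ref{pro.pairs}, Lemma \ref{lem.BH} applies with
$g=h_\alpha h_\beta$, $J=R_\alpha\cup R_\beta$ and $\ell=\ell(\alpha,\beta)$.
It gives
\begin{align*}
|\E(h_\alpha h_\beta f_{\alpha\beta})|\prec
n^{-\ell(\alpha,\beta)/2}\sqrt{\eta_1\eta_2}
\end{align*}
uniformly in $\alpha,\beta$. Summing by means of \eqref{count} finishes the
proof.
\end{proof}

\section{First-order approximation}\label{s.first}

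We now prove \eqref{relative} and deduce Theorem \ref{thm.couple}. Let
$k,\varepsilon,\delta$ be as in that theorem. Fix
$0<\tau<\frac1{12}-\varepsilon-\delta$ and set
\begin{align*}
\omega:=n^{-\frac23+\tau},\qquad L:=d_++2\omega,\qquad
\Omega:=\Big\{\max_{j\leq k}|\lambda_j(S)-d_+|\leq\omega\Big\}.
\end{align*}
By Theorem \ref{thm.local}(ii), $\P(\Omega^c)\leq n^{-1}$ for large $n$. On
$\Omega$ the spectrum of $L-S$ lies in $[\omega,L]$, and we define
\begin{align*}
\theta:=\big\|(L-S)^{-\frac12}\Delta(L-S)^{-\frac12}\big\|.
\end{align*}
Thus \eqref{relative} holds on $\Omega$. Outside $\Omega$ we put $\theta:=0$.

\begin{pro}\label{pro.theta}
We have $\E\theta\prec n^{-1/12}$.
\end{pro}

\begin{proof}
Let $\mc{E}:=\{1,\frac12,\frac14,\ldots\}\cap[n^{-2/3},1]$. For large $n$ we
have $\omega\geq Ln^{-2/3}$, so the disjoint intervals $(L\eta/2,L\eta]$,
$\eta\in\mc{E}$, cover $[\omega,L]$. On $\Omega$, let $B_\eta$ be the product
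of $(L-S)^{-1/2}$ and the spectral projection of $L-S$ onto $(L\eta/2,L\eta]$.
Outside $\Omega$ put $B_\eta:=0$. Then
\begin{align}
\theta\leq\sum_{\eta_1,\eta_2\in\mc{E}}\|B_{\eta_1}\Delta B_{\eta_2}\|.
\label{blocks}
\end{align}

On $\Omega$, let $\lambda$ be an eigenvalue of $S$ with
$x:=L-\lambda\in(L\eta/2,L\eta]$. Since $x\geq\omega$, we have
$|\lambda-d_+|=|x-2\omega|\leq x\leq L\eta$. It follows that
\begin{align*}
\frac1{L-\lambda}\leq\frac2{L\eta}\leq\frac{C\eta}{(\lambda-d_+)^2+\eta^2}.
\end{align*}
Therefore $\|B_\eta\|\leq C\eta^{-1/2}$ and $B_\eta^2\leq CP_\eta$. The first
of these bounds and Proposition \ref{pro.norm} give
\begin{align}
\E\|B_{\eta_1}\Delta B_{\eta_2}\|\leq Cn^{-\frac14}(\eta_1\eta_2)^{-\frac12}.
\label{b1}
\end{align}
The second and Proposition \ref{pro.trace} give
\begin{align}
\big(\E\|B_{\eta_1}\Delta B_{\eta_2}\|\big)^2
\leq\E\Tr\big(\Delta B_{\eta_1}^2\Delta B_{\eta_2}^2\big)
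\leq C\,\E\Tr\big(\Delta P_{\eta_1}\Delta P_{\eta_2}\big)
\prec(\eta_1\eta_2)^{\frac12}. \label{b2}
\end{align}
Here we used that the trace of a product of two positive semidefinite
matrices is monotone in each factor. Multiplying \eqref{b1} by \eqref{b2}
yields $(\E\|B_{\eta_1}\Delta B_{\eta_2}\|)^3\prec n^{-1/4}$. Since the sum in
\eqref{blocks} has $O(\log^2n)$ terms, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.couple}]
We first control the sample mean in \eqref{decomp}. Let
$\bs{\phi}_1,\ldots,\bs{\phi}_k$ be orthonormal eigenvectors for
$\lambda_1(S),\ldots,\lambda_k(S)$, chosen as measurable functions of $S$, and
let $Z:=\sum_{j\leq k}(\bs{\phi}_j'\bs{\xi})^2$. Changing the signs of columns
of $Y$ preserves both the matrix $S$ and the law of $Y$. Averaging over all
sign changes shows that $\E(\bs{\xi}\bs{\xi}'|S)=S/n$. As $\Omega$ is
determined by $S$, we obtain
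\begin{align}
\E(Z\mathbf{1}_\Omega)\leq kL/n. \label{meanZ}
\end{align}

Next, $S-\bs{\xi}\bs{\xi}'=Y(I-\frac1n\bs{1}\bs{1}')Y'$ lies between $0$ and
$S$. On $\Omega$, \eqref{decomp} and \eqref{relative} therefore give
\begin{align*}
\tfrac23S-\theta(L-S)-\tfrac23\bs{\xi}\bs{\xi}'\;\leq\;K-\tfrac13I\;\leq\;
\tfrac23S+\theta(L-S)+\tfrac Cn I.
\end{align*}
Suppose in addition that $\theta\leq\frac23$. Then both functions
$x\mapsto\frac23x\pm\theta(L-x)$ are nondecreasing. For $j\leq k$ we apply the
min-max principle, testing the lower bound on the span of
$\bs{\phi}_1,\ldots,\bs{\phi}_j$. Since $L-\lambda_j(S)\leq3\omega$, this gives
\begin{align*}
\max_{j\leq k}\big|\lambda_j(K)-\tfrac23\lambda_j(S)-\tfrac13\big|
\leq3\omega\theta+Z\mathbf{1}_\Omega+\frac Cn
\qquad\text{on }\Omega\cap\{\theta\leq\tfrac23\}.
\end{align*}
By Proposition \ref{pro.theta} and \eqref{meanZ}, the right side has
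expectation $O_\prec(n^{-3/4+\tau})$. By Markov's inequality, it exceeds
$n^{-2/3-\varepsilon}$ with probability
$O_\prec(n^{-1/12+\tau+\varepsilon})$. In the same way,
$\P(\Omega^c)+\P(\theta>\frac23)\prec n^{-1/12}$. By the choice of $\tau$, the
sum of these probabilities is at most $n^{-\delta}$ for large $n$.
\end{proof}

\section{Edge universality for $K$}\label{s.edge}

It remains to pass from $S$ to $Q$. Set
\begin{align*}
\zeta_K:=\tfrac32n^{\frac23}(\lambda_1(K)-\lambda_+),\qquad
\zeta_S:=n^{\frac23}(\lambda_1(S)-d_+),\qquad
\zeta_Q:=n^{\frac23}(\lambda_1(Q)-d_+).
\end{align*}
The following result holds whenever $\sqrt nY$ has independent real entries
with mean $0$, variance $1$ and uniformly sub-exponential tails. In
particular it holds for \eqref{defS}.

\begin{thm}[Theorem 1.1 of \cite{PY}]\label{thm.PY}
Under \eqref{dim}, there are $\varepsilon_0,\delta_0>0$ such that, for all
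large $n$ and all $s\in\R$,
\begin{align*}
\P(\zeta_S\leq s-n^{-\varepsilon_0})-n^{-\delta_0}\leq\P(\zeta_Q\leq s)
\leq\P(\zeta_S\leq s+n^{-\varepsilon_0})+n^{-\delta_0}.
\end{align*}
\end{thm}

In \cite{PY} this is written with powers of $p$ in place of powers of $n$.
Since the statement is uniform in $s$, the form above follows from \eqref{dim}
after decreasing the two exponents.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Theorem \ref{thm.couple}, with $k=1$ and both exponents equal to $\frac1{25}$,
gives
\begin{align*}
\P\big(|\zeta_K-\zeta_S|>\tfrac32n^{-1/25}\big)\leq n^{-1/25}.
\end{align*}
Choose $0<\varepsilon<\min\{\varepsilon_0,\frac1{25}\}$ and
$0<\delta<\min\{\delta_0,\frac1{25}\}$. By Theorem \ref{thm.PY}, for all large
$n$ and all $s$,
\begin{align*}
\P(\zeta_K\leq s-n^{-\varepsilon})
&\leq\P(\zeta_S\leq s-n^{-\varepsilon_0})+n^{-1/25}
\leq\P(\zeta_Q\leq s)+n^{-\delta},\\
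\P(\zeta_Q\leq s)
&\leq\P(\zeta_S\leq s+n^{-\varepsilon_0})+n^{-\delta_0}
\leq\P(\zeta_K\leq s+n^{-\varepsilon})+n^{-\delta}.
\end{align*}
These are the two required inequalities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.TW}]
By \cite{Johnstone}, $c_n^{1/6}d_+^{-2/3}\zeta_Q$ converges in distribution to
$\mathrm{TW}_1$, whose distribution function is continuous. By Theorem
\ref{thm.main}, $c_n^{1/6}d_+^{-2/3}\zeta_K$ has the same limit.
\end{proof}

\end{document}
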